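# Limits of anomalous cooling and heating: the largest Mpemba effect and its inverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Mpemba effect, a hot system overtakes a colder copy of itself on the way to equilibrium. Spectral criteria tell whether this eventually happens, but not whether any appreciable distance from equilibrium is left by then. We derive a necessary and sufficient condition for an effect of prescribed size to be possible at a given density of states. The condition holds at finite times, for any number of levels and for all standard distance functions at once. Its boundary is approached by explicit Markovian landscapes with detailed balance, and it implies a heat-capacity bound with an optimal constant. We also determine exactly how far the cold system can lag behind a given state of the hot one, and which fixed networks of transitions can support the effect. All results apply to the inverse effect as well.

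***Introduction.*** Two copies of a system, at temperatures $T_h>T_c$, are placed in a bath at $T_b<T_c$. Suppose that we know their equilibrium thermodynamics and may design their kinetics as we please. How far from equilibrium can the cold copy still be when the hot copy passes it?

Such overtaking is called the Mpemba effect [1]. Lu and Raz [2] gave a sufficient condition for it in Markovian dynamics: the slowest relaxation mode is nondegenerate, and its amplitudes obey $|a_2^h|<|a_2^c|$. They also predicted an inverse effect in heating. The strong effect, $a_2^h=0$, was later identified [3] and observed [4]; see [5] for a review. Van Vu and Hayakawa [6] refined the long-time criterion to cover all distances simultaneously, and showed that it can be met at any temperatures if all transitions are available. Other results include exact conditions for three states and a recipe for fully connected systems [7,8], a no-go theorem for monotone dynamics [9], and bounds on the crossing time for a given rate matrix [10]. To our knowledge, neither the largest possible size of the effect nor the set of networks that allow it has been determined.

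Here we settle both questions. After a physical picture, we give the exact condition for a crossing at a prescribed distance from equilibrium (Result 1), the largest lag of the cold system (Result 2), and the classification of networks (Result 3). The tools are adapted from two-sided hypothesis testing [11], martingale transport [12,13], and the spectral theory of trees [14,15].

***Energy landscape and the size of the effect.*** In the picture of Lu and Raz, developed further in [16], probability equilibrates quickly inside basins and slowly between them. A basin delays the cold system if it is overpopulated at $T_c$ relative to $T_b$. For the hot system to win, the basin should be no more populated at $T_h$ than at $T_c$.

The lowest energies fail the first requirement, and the highest fail the second. The best trap should therefore be a window of intermediate energies, placed so that the hot and cold systems fill it equally. Its capacity is an equilibrium quantity. We prove below that nested windows of this kind cannot be beaten by any dynamics.

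***Markovian dynamics.*** The system has finitely many states, with energies $E_i$ and phase-space volumes $\Omega_i>0$. At least three energies are distinct. With $k_B=1$ and $\beta=1/T$, the Boltzmann distribution is $\pi_i=\Omega_ie^{-\beta E_i}/Z(\beta)$. We denote it by $\pi^b,\pi^c,\pi^h$ at the three temperatures. Setting $x_i=\pi^h_i/\pi^b_i$, we have

$$
\pi_i^c=\frac{\pi_i^b\,x_i^\theta}{z},\qquad 
\theta=\frac{\beta_b-\beta_c}{\beta_b-\beta_h}\in(0,1),\qquad 
z=\frac{Z(\beta_c)}{Z(\beta_b)^{1-\theta}Z(\beta_h)^{\theta}} .\tag{1}
$$

No line meets the strictly concave graph of $x^\theta$ three times, so the three distributions are linearly independent. We may therefore fix a vector $u^*$ with

$$u^*\cdot\pi^b=u^*\cdot\pi^h=0,\qquad u^*\cdot\pi^c=1.\tag{2}$$

The dynamics is $\dot p=Rp$, with $R$ ergodic and detailed balanced. Choosing the barriers $B_{ij}$ amounts to choosing the symmetric coefficients $K_{ij}=R_{ij}\pi^b_j\propto e^{-B_{ij}/T_b}$. At time $t$ the two copies are in the states $p^{h}=\Lambda\pi^{h}$ and $p^{c}=\Lambda\pi^{c}$, where $\Lambda=e^{Rt}$.

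Our upper bounds use only that $\Lambda$ is stochastic and $\Lambda\pi^b=\pi^b$. We call any such matrix an *evolution*. It need not be generated by Markovian or detailed-balanced dynamics.

Equilibrium thermodynamics sees only the total volume at each energy level. Systems that agree in these totals are called *equivalent*. We build equivalent systems by assigning a fraction $g_{\mu i}\ge0$ of level $i$ to basin $\mu$, with $\sum_\mu g_{\mu i}=1$. The Boltzmann weight of the basin is then $g_\mu\cdot\pi$.

Let $P$ preserve the probability of each basin and redistribute it inside the basin in proportion to $\pi^b$. Let $\Pi$ send every distribution to $\pi^b$. For $\gamma,\epsilon>0$, the rate matrix $R=\gamma(P-1)+\epsilon(\Pi-1)$ is ergodic and detailed balanced. Since $P$ and $\Pi$ are projections with $P\Pi=\Pi P=\Pi$,

$$p(t)-\pi^b=e^{-\epsilon t}\left[Pp(0)-\pi^b+e^{-\gamma t}(1-P)p(0)\right].\tag{3}$$

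Markovian dynamics thus approaches the evolution $P$ for $1/\gamma\ll t\ll1/\epsilon$.

***The distance function.*** A *test* is a vector $f$ with entries in $[0,1]$. The thermomajorization curve of $p$ is

$$L_p(\alpha)=\max\{f\cdot p:\ f\text{ a test},\ f\cdot\pi^b=\alpha\},\qquad 0\le\alpha\le1 .\tag{4}$$

Its slopes are the ratios $p_i/\pi_i^b$ in decreasing order, on segments of width $\pi^b_i$. By a *curve* we mean any nondecreasing concave polygon from $(0,0)$ to $(1,1)$. Equilibrium corresponds to the diagonal.

Each continuous convex $\phi$ with $\phi(1)=0$ defines a distance

$$D[p]=\sum_i\pi_i^b\,\phi(p_i/\pi_i^b)=\int_0^1\phi\big(L_p'(\alpha)\big)\,d\alpha ,$$

which we also write as $D[L_p]$. The entropic distance of [2] has $\phi(y)=y\ln y$. The total variation distance is $d[p]=\frac12\|p-\pi^b\|_1=\max_\alpha[L_p(\alpha)-\alpha]$.

We use Blackwell's theorem [17] in the following form. Let $q,q'$ be distributions with positive reference distributions $w,w'$, possibly on different sets. Then these statements are equivalent:

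- The curve of $q'$ lies nowhere above that of $q$.
- $D[q']\le D[q]$ for every $\phi$.
- A single stochastic matrix sends $q$ to $q'$ and $w$ to $w'$.

Write $L_h,L_c$ for the curves of $p^h,p^c$. Following [6], the hot system has *caught up* if $L_h\le L_c$, so that it is at least as close to equilibrium in every distance. It has *overtaken* if the inequality is strict on $(0,1)$.

***A necessary and sufficient condition for the Mpemba effect.*** Define

$$M(\alpha)=\max\{g\cdot\pi^c:\ g\text{ a test},\ g\cdot\pi^b=\alpha,\ g\cdot\pi^h\le g\cdot\pi^c\}.\tag{5}$$

Averaging $g$ over each energy level shows that equivalent systems have the same $M$.

**Result 1.** *Let $L$ be a curve.*

*(a) Some evolution of an equivalent system has $L_h\le L_c=L$ if and only if $L\le M$.*

*(b) If $L\le M$ is not the diagonal, there are equivalent systems with detailed-balanced Markovian dynamics in which the hot copy has overtaken at all times $t\ge t_m$, while $L_c$ at $t_m$ is arbitrarily close to $L$.*

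*The function $M$ is itself a curve. Hence, for every distance, $D[M]$ is the exact supremum of the distance left to the cold system once the hot system has caught up.*

To see necessity, let $f$ attain $L_c(\alpha)$ and put $g=\Lambda^{\mathsf T}f$. Then $g$ is a test, $g\cdot\pi^b=\alpha$, and

$$g\cdot\pi^h=f\cdot p^h\le L_h(\alpha)\le L_c(\alpha)=g\cdot\pi^c .$$

So $g$ is admissible in (5), and $L_c(\alpha)\le M(\alpha)$.

For sufficiency we build one landscape that attains (5) at every $\alpha$. By (1), the excess $\pi^h_i-\pi^c_i$ has the sign of $x_i-x_*$, where $x_*=z^{-1/(1-\theta)}$. If a level lies exactly at $x_*$, make it the first basin. Then repeat the following step:

> Take the nearest unexhausted level on each side of $x_*$. Form a basin from portions of the two whose excesses cancel, taking enough to exhaust one of them.

The total excess is zero, so the two sides run out together. Each basin has the same weight at $T_h$ and $T_c$, and therefore $P\pi^h=P\pi^c$.

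Interrupt the construction when the bath weight used reaches $\alpha$, taking a proportional part of the last basin. Let $g^*_i$ be the fraction used of level $i$, and let $x^-\le x^+$ be the levels of the last basin. Then $g^*$ equals 1 strictly between $x^-$ and $x^+$, vanishes outside $[x^-,x^+]$, and satisfies $g^*\cdot\pi^h=g^*\cdot\pi^c$.

Let $c_0+c_1x$ be the chord of $x^\theta/z$ through $x^\pm$, or the tangent if they coincide. Both $c_0$ and $c_1$ are positive. The vector $r=\pi^c-c_0\pi^b-c_1\pi^h$ is positive between $x^\pm$, zero at $x^\pm$, and negative outside. Thus $g^*$ maximizes $g\cdot r$ over all tests, which is the Neyman–Pearson argument [11]. For any $g$ admissible in (5),

$$(1-c_1)\,g\cdot\pi^c-c_0\alpha\ \le\ g\cdot r\ \le\ g^*\cdot r=(1-c_1)\,g^*\cdot\pi^c-c_0\alpha .$$

Summing $r_i=0$ over the last basin gives $(1-c_1)q=c_0w>0$, where $w$ is its bath weight and $q$ is its common hot and cold weight. Hence $c_1<1$, and $M(\alpha)=g^*\cdot\pi^c$.

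The test that selects the used basins, the last one fractionally, now gives $L_{P\pi^c}(\alpha)\ge M(\alpha)$. Necessity gives the reverse inequality. So $M$ is the common curve of $P\pi^h$ and $P\pi^c$.

For $L\le M$, Blackwell's theorem supplies a stochastic matrix $Q$ that takes the basin weights $(q_\mu,w_\mu)$ to the heights and widths of the segments of $L$. The basins $\sum_\mu Q_{\nu\mu}g_\mu$ then give $L_h=L_c=L$. This proves (a). Part (b) follows by perturbing these basins and using (3); see the Supplementary Information (SI), Sec. S1.

The necessity argument uses $L_h\le L_c$ at only one point. Apply it where $L_c(\alpha)-\alpha$ is largest. This shows that a crossing in total variation alone, $d[p^h]\le d[p^c]$, already forces $d[p^c]\le d[M]$.

The same argument applies to a quantum channel $\Lambda$ that fixes the Gibbs state. The tests become operators $0\le F\le1$, with $g_i=\mathrm{tr}[F\Lambda(|i\rangle\langle i|)]$ in the energy basis, and $d$ becomes the trace distance.

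***A bound from the heat capacity.*** Whenever $d[p^h]\le d[p^c]$,

$$d[p^c]\le d[M]\le\frac{1-z}{1-\theta}\le\frac12(\beta_b-\beta_c)(\beta_b-\beta_h)\max_T\,T^2C(T).\tag{6}$$

Here $C$ is the heat capacity, and $T$ runs between $T_b$ and $T_h$.

Indeed, (1) and the arithmetic–geometric mean inequality give $z\pi^c\le(1-\theta)\pi^b+\theta\pi^h$ entrywise. In particular $z\le1$. Applying the optimal test in (5) gives $zM\le(1-\theta)\alpha+\theta M$, so that

$$(1-\theta)(M-\alpha)\le(1-z)M\le1-z .$$

Next, $1-z\le-\ln z$, and $-\ln z$ is the error of linear interpolation of $\ln Z$ at $\beta_c$. Since $\partial_\beta^2\ln Z=T^2C$, this error is at most $\frac12\theta(1-\theta)(\beta_b-\beta_h)^2\max T^2C$. This proves (6). We show below that the constant $\frac12$ is optimal.

For a weak quench, the initial distance $d$ is of first order in the temperature differences. By (6), a crossing can occur only after it has fallen to second order.

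***The largest lag of the cold system.*** We now prescribe the curve $H$ of the hot system and ask how far behind the cold system can be. Every evolution has $H\le L_{\pi^h}$. For $k\ge0$ define

$$U(k)=\sum_i\pi^b_i\min(x_i,k),\qquad V_\alpha(k)=\int_0^\alpha\min\big(H'(s),k\big)\,ds .$$

Let $W_\alpha$ be the least concave function on $[0,\infty)$ that is at least $U-V_\alpha$, and put

$$H^\sharp(\alpha)=1-\frac{\theta(1-\theta)}{z}\int_0^\infty W_\alpha(k)\,k^{\theta-2}\,dk .\tag{7}$$

**Result 2.** *Let $H\le L_{\pi^h}$ be a curve. Every evolution of an equivalent system with $L_h=H$ has $L_c\le H^\sharp$. There is a set of basins whose evolution $P$ gives $L_h=H$ and $L_c=H^\sharp$. These basins contain at most two energies each and do not depend on $T_c$.*

The proof is in SI, Sec. S2. A single landscape is thus extremal for every distance and every intermediate temperature.

Result 2 also gives the exact condition for any one distance $D$, such as the entropic distance. Some evolution of an equivalent system has $D[p^h]\le D_h$ and $D[p^c]\ge D_c$ if and only if

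$$D[H]\le D_h\quad\text{and}\quad D[H^\sharp]\ge D_c\qquad\text{for some curve }H\le L_{\pi^h}.\tag{8}$$

Taking $H$ to be the diagonal gives the largest distance that the cold system can retain when the hot one has equilibrated. Under (3) this is a strong Mpemba effect. The hot system relaxes at the rate $\gamma+\epsilon$, while every intermediate temperature lingers near its extremal curve and decays at the rate $\epsilon$.

***A fixed network of transitions.*** So far we have been free to subdivide levels and connect states. Now fix $n\ge3$ states with distinct energies and $\Omega_i=1$, and a connected graph $G$ of allowed transitions. Only the barriers on the edges of $G$ may be chosen, and all must be finite.

As in [2], let $0=\lambda_1>\lambda_2\ge\lambda_3\ge\cdots$ be the eigenvalues of $R$, and let $a_2^{h},a_2^{c}$ be the amplitudes of the slowest mode.

**Result 3.** *Fix any $T_b<T_c<T_h$.*

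*(a) If $G$ is not a linear chain, there are barriers with $\lambda_2>\lambda_3$ and $a_2^h=0\ne a_2^c$. The hot system has then overtaken at all late times.*

*(b) If $G$ is the chain $1,2,\dots,n$, put $F^s_k=\sum_{i>k}(\pi^s_i-\pi_i^b)$ for $s=h,c$. No choice of barriers makes the hot system closer in entropic distance at all late times if and only if, for one fixed sign $\sigma=\pm1$,*

$$\sigma F_k^h\ge|F_k^c|\qquad\text{for all }k=1,\dots,n-1 .\tag{9}$$

The proof is in SI, Sec. S3. One branch point or one loop is enough, so the existence theorem of [6] extends to every network other than a chain. A chain with monotone energies satisfies (9), in agreement with the no-go theorem of [9] for the mean energy.

***A minimal three-state model.*** Take $E=(0,1,2)$ with equal volumes, and $\beta_b=\ln4$, $\beta_c=\ln2$, $\beta_h=0$. Then

$$\pi^b=\tfrac1{21}(16,4,1),\qquad\pi^c=\tfrac1{21}(12,6,3),\qquad\pi^h=\tfrac1{21}(7,7,7).$$

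The excess is $\pi^h-\pi^c=(-5,1,4)/21$. The first basin therefore consists of the middle level and one fifth of the ground level, and the second contains the rest. The curve $M$ has a single corner, at $(12/35,\,2/5)$. Hence

$$d[M]=\tfrac2{35},\qquad D[M]=\tfrac25\ln\tfrac76+\tfrac35\ln\tfrac{21}{23}\approx0.0071$$

for the total variation and entropic distances. The cold system starts at $d=4/21$ and $D=\ln3-\frac{10}7\ln2\approx0.108$. Whatever the kinetics, it loses more than 93% of its excess free energy before the hot system catches up in all distances.

If the hot system is required to equilibrate completely, the construction of Sec. S2 joins the middle level to one third of the ground level. The cold system then retains at most $d=2/63$.

Three levels also show that the constant in (6) is optimal. Take the energies $-\Delta,0,\Delta$. Choose the volumes so that the probabilities at $\bar\beta=(\beta_c+\beta_h)/2$ are $\eta/2,\,1-\eta,\,\eta/2$. The middle level has weight

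$$\frac{1-\eta}{1-\eta+\eta\cosh[(\beta-\bar\beta)\Delta]},$$

which is the same at $\beta_c$ and $\beta_h$. Its indicator is therefore admissible in (5), and

$$d[M]\ge\tfrac12\eta(1-\eta)\Delta^2(\beta_b-\beta_c)(\beta_b-\beta_h)+O(\Delta^4),\qquad T^2C=\eta\Delta^2+O(\Delta^4).$$

The ratio of $d[M]$ to the right side of (6) tends to 1 as first $\Delta\to0$ and then $\eta\to0$.

***The inverse Mpemba effect.*** In heating, $T_c<T_h<T_b$, and the cold copy starts farther from equilibrium. After the labels $h$ and $c$ are exchanged, (1) holds again with $0<\theta<1$. The only difference is that $x_i$ now decreases with energy, which affects none of the proofs. Results 1–3 and the bound (6) therefore hold for the inverse effect.

For example, heat the three-level system above from $\beta=\ln4$ and $\beta=\ln2$ to $\beta_b=0$. The optimal basin joins the middle level to half of the ground level. The corner of $M$ is at $(1/2,\,4/7)$, so the highest crossing in total variation is at $d=1/14$.

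***Conclusions.*** The largest possible Mpemba effect is an equilibrium property. It is fixed by the density of states and the three temperatures, and it is approached by landscapes whose basins pair lower with higher energies. Memory and broken detailed balance cannot enlarge it, provided both copies undergo the same evolution. The existence of the effect is much less constrained, since every network other than a chain allows it.

Results 1 and 2 are sharp over equivalent systems. On a fixed network they remain upper bounds, and the largest effect attainable there is left open.

## Supplementary Information

**S1. Proof of Result 1(b).** Put $m(\alpha)=\min(\alpha,1-\alpha)$. For distributions $p$ and $p'$,

$$L_p(\alpha)-\alpha\ge d[p]\,m(\alpha),\qquad|L_p(\alpha)-L_{p'}(\alpha)|\le m(\alpha)\max_i\frac{|p_i-p'_i|}{\pi_i^b}.\tag{S1}$$

The first inequality follows from concavity. The second follows from (4) and $f\cdot(p-p')=-(\mathbf 1-f)\cdot(p-p')$. Also, multiplying $p-\pi^b$ by a positive factor multiplies $L_p(\alpha)-\alpha$ by that factor.

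Take the basins $g_\mu$ that realize $L$ in part (a), with bath weights $w_\mu>0$ and common hot and cold weights $q_\mu$. For $0<\eta<1$, replace them by

$$g'_\mu=(1-\eta)g_\mu+\eta\left[w_\mu\mathbf 1+\zeta(q_\mu-w_\mu)u^*\right].$$

Here $\zeta>0$ is fixed and small enough that the bracket is nonnegative. The new fractions sum to 1.

By (2), the bath weights are still $w$. The hot weights are $w+(1-\eta)(q-w)$, and the cold weights are $w+(1-\eta+\eta\zeta)(q-w)$. Consequently,

$$L_{P\pi^c}(\alpha)-L_{P\pi^h}(\alpha)=\eta\zeta\,[L(\alpha)-\alpha]\ge\kappa\, m(\alpha),\qquad\kappa=\eta\zeta\,d[L]>0 .$$

Let $X$ be the largest of the ratios $\pi_i^{h}/\pi_i^b$ and $\pi_i^{c}/\pi_i^b$. The corresponding ratios of $P\pi^h$ and $P\pi^c$ also lie in $[0,X]$. Equations (3) and (S1) then give

$$L_c(\alpha)-L_h(\alpha)\ge e^{-\epsilon t}\left(\kappa-2Xe^{-\gamma t}\right)m(\alpha).$$

The hot system has thus overtaken for all $t>\gamma^{-1}\ln(2X/\kappa)$.

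Fix $t_m>0$. Choose $\eta$ small, then $\gamma$ large and $\epsilon$ small. Overtaking holds from $t_m$ on, and $L_c$ at $t_m$ is as close to $L$ as desired. The bounded ratios $p^c_i/\pi^b_i$ tend to $q_\mu/w_\mu$ in each basin, so every distance converges as well. ∎

**S2. Proof of Result 2.** The construction is a discrete form of the curtain coupling of Beiglböck and Juillet [12]. The concave envelope in (7) corresponds to the formula for shadow measures in [13]. We prove what we need directly.

*Upper bound.* Let $f$ be a test with $f\cdot\pi^b=\alpha$. Put $g=\Lambda^{\mathsf T}f$ and

$$W(k)=\sum_i(1-g_i)\,\pi^b_i\min(x_i,k).$$

The identity $x^\theta=\theta(1-\theta)\int_0^\infty\min(x,k)\,k^{\theta-2}dk$, together with (1), gives

$$f\cdot p^c=1-\frac{\theta(1-\theta)}z\int_0^\infty W(k)\,k^{\theta-2}\,dk .\tag{S2}$$

With minima taken entrywise,

$$U(k)-W(k)=f\cdot\Lambda\min(\pi^h,k\pi^b)\le f\cdot\min(p^h,k\pi^b)\le V_\alpha(k).$$

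The first inequality holds because $\Lambda$ has nonnegative entries and fixes $\pi^b$. The second holds because the best test of weight $\alpha$ fills the states in decreasing order of $p^h_i/\pi_i^b$.

Thus $W$ is concave and at least $U-V_\alpha$, so $W\ge W_\alpha$. By (S2), $f\cdot p^c\le H^\sharp(\alpha)$.

*Construction.* Regard level $i$ as a supply of weight $\pi_i^b$ at ratio $x_i$. Regard each segment of $H$ as a demand, with weight equal to its width and ratio equal to its slope. The *profile* of a collection of such items is the function $\sum\text{weight}\times\min(\text{ratio},k)$.

We maintain two properties of the remaining supply and demand:

1. They have equal total weights and equal first moments.
2. The demand profile minus the supply profile, $\Gamma(k)$, is nonnegative.

Initially all totals and first moments equal 1. The second property holds because

$$1-V_1(k)=\max_s[H(s)-ks]\le\max_s[L_{\pi^h}(s)-ks]=1-U(k).$$

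Let $y$ be the largest remaining demand ratio, and let $x^-\le y\le x^+$ be the nearest remaining supply ratios. These exist. If all supply lay above $y$, the equality of weights would make $\Gamma$ negative at the smallest supply ratio. If all lay below $y$, the equality of first moments would make $\Gamma$ negative at the largest supply ratio.

Form a basin from the levels $x^\pm$, in proportions that give mean ratio $y$. Make it as large as these supplies and this demand permit, and remove it from both. The first property is preserved.

The step lowers $\Gamma$ by a function $\tau$, equal to the profile of the demand served minus that of the supply used. This $\tau$ vanishes outside $(x^-,x^+)$. On $[x^-,x^+]$ the remaining supply profile is affine, so the new $\Gamma$ is concave there, with nonnegative end values. The second property is therefore preserved too.

Each step exhausts a level or a segment, so the process terminates. On each basin, $P\pi^h/\pi^b$ equals the demanded ratio. Hence $L_{P\pi^h}=H$. The temperature $T_c$ has played no role.

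*Equality.* Let $f$ select the basins in order of construction, up to bath weight $\alpha$, with a constant fractional value on the last one. Then $P^{\mathsf T}f=f$, and $W$ is the profile of the unused supply. The demand served has profile $V_\alpha$, because demands are served in decreasing order. It follows that $W-(U-V_\alpha)$ is the sum of the functions $\tau$ so far, the last one scaled by its fraction.

This sum vanishes at $k=0$ and for $k\ge\max_ix_i$. It also vanishes at every ratio with unused supply, since no such ratio was ever strictly inside an interval $(x^-,x^+)$. Between consecutive points of these kinds, $W$ is affine.

Any concave function that is at least $U-V_\alpha$ is therefore at least $W$. Hence $W=W_\alpha$, and (S2) gives $f\cdot P\pi^c=H^\sharp(\alpha)$. ∎

**S3. Proof of Result 3.** A left eigenvector $u$ of $R$ satisfies

$$\sum_jK_{ij}(u_i-u_j)=-\lambda\,\pi_i^bu_i .\tag{S3}$$

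If $u$ belongs to a simple $\lambda_2$, we call it the *slow vector*. In that case $a_2^s=u\cdot\pi^s$, up to a common nonzero factor.

*Prescribing the slow vector on a tree.* This step adapts [14,15] to unequal state weights. Let $u\cdot\pi^b=0$, with $u_i\ne u_j$ on every edge. For an edge $ij$, let $S$ be the side of the tree that contains $i$, and set

$$K_{ij}=\frac{\sum_{l\in S}\pi_l^bu_l}{u_i-u_j}.\tag{S4}$$

This is symmetric. Summing over the edges at $i$ gives (S3) with $\lambda=-1$. We use two nonempty open convex cones in the hyperplane $u\cdot\pi^b=0$.

(i) On a chain, take all strictly increasing $u$. Their tail sums $\sum_{l>k}\pi^b_lu_l$ are positive, so $K>0$.

For any positive rates on the chain, $R^{\mathsf T}$ acts on the differences $c_k=u_{k+1}-u_k$ as a tridiagonal matrix. Its entries next to the diagonal are positive, and its eigenvalues are $\lambda_2,\dots,\lambda_n$. By the Perron–Frobenius theorem, $\lambda_2$ is simple and has an eigenvector $c>0$, and no other eigenvalue has one. Up to sign, the cone is therefore exactly the set of possible slow vectors.

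(ii) On a tree with a marked edge $e$, take all $u$ that are positive on a given side of $e$, negative on the other, and strictly increasing in modulus along every path leading away from $e$. Then $K_e>0$. For any other edge, choosing $S$ to be the side away from $e$ shows that $K>0$.

By (S3), every vector $\psi$ obeys

$$\sum_{\text{edges}}K_{ij}(\psi_i-\psi_j)^2-\sum_i\pi_i^b\psi_i^2=\sum_{\text{edges}}K_{ij}u_iu_j\Big(\frac{\psi_i}{u_i}-\frac{\psi_j}{u_j}\Big)^2 .$$

On a tree, the $n-1$ differences on the right are independent linear forms, and only $e$ has a negative coefficient. By Sylvester's law of inertia, $-R$ has exactly one eigenvalue below 1, and the eigenvalue 1 is simple. So $u$ is the slow vector.

*Proof of (b).* On a chain, $a_2^s=c\cdot F^s$, where $c$ ranges over all positive vectors. The vectors $F^h$ and $F^c$ are linearly independent, because $\pi^b,\pi^c,\pi^h$ are. At late times the entropic distance equals $A\,(a_2^s)^2e^{2\lambda_2t}+o(e^{2\lambda_2t})$, with the same $A>0$ for both copies.

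If (9) holds, the two vectors $\sigma F^h\pm F^c$ are nonnegative and nonzero. Then $|a_2^h|>|a_2^c|$ for all barriers, and there is no effect.

Conversely, suppose that no barriers give the effect. Then $|c\cdot F^c|\le|c\cdot F^h|$ for all $c>0$. The right side cannot vanish at any $c>0$, since by independence we could then move $c$ within its zero set to make the left side positive. So $c\cdot F^h$ has a fixed sign $\sigma$. Letting $c$ tend to the coordinate vectors gives (9).

*Proof of (a).* Suppose that a spanning tree of $G$ has a cone of type (i) or (ii) on which $u\cdot\pi^h$ takes both signs. Then $u\cdot\pi^h=0$ at some point of the cone. Adding a small multiple of $u^*$ if necessary, we may assume that $u\cdot\pi^c\ne0$ there.

Choose a short closed segment of the cone through this point, on which $u\cdot\pi^c\neq0$ and $u\cdot\pi^h$ changes sign. Use (S4) on the tree, and give all other edges of $G$ the coefficient $K=\epsilon$. For small $\epsilon>0$, the eigenvalue $\lambda_2$ stays simple along the segment. Its eigenvector varies continuously and stays uniformly close to $u$. The intermediate value theorem then gives $a_2^h=0\ne a_2^c$.

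A connected graph that is not a chain has a branch point or is a ring. There are three cases.

*A state $v$ has at least three edges.* Extend three of them to a spanning tree, and pick a leaf in each of the three branches. Label the leaves $i,j,l$ so that $x_j<x_i<x_l$, and mark the edge from $v$ toward $i$.

Take the cone (ii) that is positive on the side of $i$. With $\mathbf e_i$ denoting coordinate vectors, its closure contains $\mathbf e_i/\pi^b_i-\mathbf e_j/\pi^b_j$ and $\mathbf e_i/\pi^b_i-\mathbf e_l/\pi^b_l$. Their products with $\pi^h$ are $x_i-x_j>0$ and $x_i-x_l<0$. Both signs therefore occur in the cone.

*$G$ is a ring with $n\ge4$.* Put $\delta_i=\pi_i^h-\pi_i^b$. Since $\sum_i\delta_i=0$, we can assign numbers $\Phi_e$ to the edges so that $\Phi$ changes by $\delta_i$ on passing state $i$. Removing an edge $e_0$ leaves a chain whose $F^h_k$ are the numbers $\Phi_e-\Phi_{e_0}$, up to a common sign. If $\Phi$ takes at least three values, remove an edge with an intermediate value. Then $c\cdot F^h$ takes both signs on the cone (i).

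Otherwise the nonzero $\delta_i$ have equal moduli and alternate in sign. Consider the states where $\delta_i$ has the same sign as in the ground state. On these, $|\delta_i|=\pi_i^b|x_i-1|$ strictly decreases with energy, because both factors do. So there is only one such state, and hence only one of the opposite sign. At most one state has $\delta_i=0$. This gives $n\le3$, a contradiction.

*$G$ is a triangle.* Take $R_{ij}=\pi_i^b(1+\zeta u^*_iu^*_j)$ for $i\neq j$, with $\zeta>0$ small. Then $u^*$ is the slow vector, with

$$\lambda_2=-1+\zeta\sum_i\pi_i^b(u_i^*)^2>\lambda_3=-1 ,$$

and (2) gives $a_2^h=0\ne a_2^c$.

In all three cases $p^h-\pi^b=O(e^{\lambda_3t})$, while $d[p^c]$ is at least a positive multiple of $e^{\lambda_2t}$ at late times. By (S1), $L_h<L_c$ on $(0,1)$ for all large $t$. ∎
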